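# Phase space sampling without autocorrelation: Parke–Taylor Z+jets events in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov chains for collider event generation need many steps per independent event, and the efficiency of importance sampling falls with every additional jet. We prove that both losses can be avoided for the leading-colour, maximally helicity-violating contribution to $Z+n$ jets production, including parton densities, the resonance and the complete jet cuts. We construct a sampler with a proven maximum weight and an unweighting efficiency of at least $1-\varepsilon$, independently of $n$. It yields exactly independent unit-weight events. For a fixed jet radius, its cost is polynomial in $n$, $1/\varepsilon$ and the logarithm of the collider energy. The result is theoretical: the one-time set-up has a large polynomial degree, and the guarantee does not cover the other helicity and colour contributions.

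## 1 Introduction

Analyses at the Large Hadron Collider (LHC) rely on large samples of simulated events. The High Luminosity LHC will require both larger samples and final states with more jets. An expensive step in producing them is phase space sampling, in which parton momenta are drawn from a sharply peaked differential cross section.

La Cagnina, Grunwald, Janßen, Kröninger and Schumann [1] applied Markov Chain Monte Carlo (MCMC) to this step. For $Z+3$ jets they found agreement with standard event generation, but the autocorrelation fell to 10% only after 300–1000 steps. They left open how to reduce it, how the method extends to more complex final states, and how much computing time it needs. Later methods have improved the measured performance (Sec. 2.3). To our knowledge, none has a proven polynomial cost in the number of jets, even for the simplest multi-gluon amplitudes.

This paper has two aims. The first is to remove the autocorrelation without introducing a bias or an estimated maximum weight. The second is to bound the computing time as a function of the multiplicity. We achieve both for the maximally helicity-violating (MHV), or Parke–Taylor, amplitudes at leading colour.

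Sec. 2 defines the integrand and reviews the methods and earlier work. Sec. 3 states and proves the result and applies it to the example of Ref. [1]. Sec. 4 gives conclusions and open problems.

## 2 Methods

### 2.1 Phase space and integrand

We consider tree-level $pp\to e^+e^-+n$ jets at fixed renormalization and factorization scales, in all channels with one quark line. Jet $i$ has transverse momentum $k_i$, rapidity $y_i$ and azimuth $\phi_i$, and $M$ is the dilepton mass. Requiring $n$ anti-$k_t$ jets [2] and a minimum mass gives the cuts

$$k_i>p_0,\qquad \Delta R_{ij}>R\ \text{ for all } i\ne j,\qquad M>m_0. \tag{1}$$

We take $R\le1$ and $m_0\ge p_0$, and write $\Lambda=\ln(\sqrt s/p_0)$.

A *colour order* $P$ is a directed path through all $n+2$ partons, from one end of the quark line to the other. We call its edges *links*. At leading colour, different orders do not interfere. The MHV amplitudes and their conjugates are those in which all gluons, counted as outgoing, have the same helicity. They satisfy [3,4]

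$$|A_P|^2\propto\frac{|c_V(M)|^2}{M^2}\,\frac{s_{pl}^2}{\prod_{(ij)\in P}s_{ij}},\qquad s_{ij}=2p_i\cdot p_j . \tag{2}$$

Here $c_V$ contains the couplings and the $Z$ resonance. The helicities determine which end of $P$ is $p$ and which lepton is $l$. The number of choices of flavours, incoming partons and helicities does not grow with $n$. We fix one choice and combine them at the end.

We work in the partonic rest frame. Let $K$ be the total jet momentum. The lepton pair has momentum $\mathbf V=-\mathbf K$ and energy $E=(M^2+\mathbf K^2)^{1/2}$. The partonic energy $W=K^0+E$ obeys

$$U\le W\le 2U,\qquad U=K^0+M. \tag{3}$$

With $t=\ln(\sqrt s/W)$, the parton luminosity for $t>0$ is

$$\mathcal L=2t\int_0^1 d\theta\, f_a(e^{-2t\theta})\,f_b(e^{-2t(1-\theta)}). \tag{4}$$

The flux factor and momentum conservation together give $\mathcal L/(WE)$, up to a constant. Averaging $s_{pl}^2$ over the lepton direction gives a multiple of $(p^0)^2(E-\mathbf n\cdot\mathbf V)^2$, where $\mathbf n$ is the direction of $p$. The variable $\theta$ and the lepton direction can be drawn afterwards from their conditional distributions.

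Label the incoming partons by $\pm$. The invariants in the denominator of Eq. (2) are

$$s_{ij}=2k_ik_j(\cosh\Delta y-\cos\Delta\phi),\qquad s_{\pm j}=Wk_je^{\mp y_j},\qquad s_{+-}=W^2 .$$

Collecting factors gives $d\sigma=F\,d\mu$, with

$$F=\ell(W)\,u,\qquad \ell=W^{-\nu}\mathcal L,\qquad u=\frac{(E-\mathbf n\cdot\mathbf V)^2}{EW}\in[0,4], \tag{5}$$

$$d\mu=\Theta\;B(M)\,dM\;(\cosh y_p)^{d}\prod_{i=1}^n k_i^{e_i}\,d\ln k_i\,dy_i\,d\phi_i\prod_{(ij)\in P}\kappa_{ij}. \tag{6}$$

Integrals over $\mu$ run over unordered sets of jets and include the sum over $P$. The function $\Theta$ imposes the cuts, and $B\propto|c_V|^2/M$. We have $d=2$ if $p$ is outgoing and $d=0$ otherwise, and $\nu$ is $d$ plus the number of incoming gluons. The exponent $e_i$ is 0 for a gluon, 3 for $p$ and 1 for the other quark. The link factors are

$$\kappa_{ij}=e^{-|\Delta y|}\beta_{ij},\quad \beta_{ij}=\big|1-e^{-|\Delta y|+i\Delta\phi}\big|^{-2}\ge\tfrac14,\qquad \kappa_{\pm j}=e^{\pm y_j},\qquad\kappa_{+-}=1. \tag{7}$$

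A common shift of all jet rapidities by $Y$ changes the density of $\mu$ by a factor of at most $e^{\nu|Y|}$.

We make two assumptions.

* **(A1)** Each parton density is $(1-x)^{b_f}$, with $b_f\ge0$, times a function whose logarithm is Lipschitz in $\ln x$. Moreover, $\sqrt x f(x)$ is non-increasing.
* **(A2)** Above some mass $m_1\ge m_0$, $\ln B$ is Lipschitz in $\ln M$. Below $m_1$, $B$ may have arbitrarily narrow resonances.

By Eq. (4), (A1) implies

$$\ell=t_+^{\,b}\,g(t),\qquad W^{\nu+1}\ell(W)\ \text{is non-increasing}, \tag{8}$$

where $t_+=\max(t,0)$, $b\ge1$ and $\ln g$ is Lipschitz. We continue $g$ as a constant to $t<0$.

Throughout, $C$ and $c$ denote positive constants that depend only on the parton densities, the Lipschitz constant in (A2) and $m_1/p_0$. They do not depend on $n$, $s$, $R$ or $\varepsilon$. Real arithmetic, elementary functions, table look-ups, uniform random numbers, and the one-dimensional integrals and draws in $M$ and $\theta$ count as unit operations.

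### 2.2 Markov Chain Monte Carlo

Suppose that a proposal distribution $q$ and weights $0\le w\le1$ represent the target as $\pi=wq/\langle w\rangle$. Accepting each proposal with probability $w$ gives independent events from $\pi$, with unweighting efficiency $\langle w\rangle$.

The same proposal defines a Metropolis–Hastings chain. Its transition kernel is at least

$$q(dx')\min\{1,w(x')/w(x)\}\ \ge\ q(dx')\,w(x')=\langle w\rangle\,\pi(dx').$$

The kernel is therefore a mixture of a fresh draw from $\pi$, with probability $\langle w\rangle$, and another kernel that preserves $\pi$. In equilibrium, the autocorrelation of any square-integrable observable at lag $T$ then satisfies the standard bound [5]

$$|\rho(T)|\le(1-\langle w\rangle)^T. \tag{9}$$

The same expression bounds the total variation distance from $\pi$ after $T$ steps. It thus suffices to find a cheap proposal with $\langle w\rangle$ close to one.

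### 2.3 Earlier work on phase space sampling

MCMC was applied to scattering processes in Ref. [6], and Ref. [7] mixed local moves with multi-channel proposals. After Ref. [1], Verheyen [8] avoided autocorrelation by keeping one event from each of many Langevin chains. For $Z+3$ gluons, relaxation took 115 steps, or 55 after a surrogate initialization. Convergence there is assessed by a learned diagnostic.

Among importance samplers, SARGE [9] and HAAG [10] were designed for the denominator of Eq. (2). Continuous normalizing flows reach an efficiency of 1.29% for $d\bar d\to e^+e^-+5g$, allowing a small overweight fraction [11]. In the leading-colour stage of AmpliCol, the number of matrix element evaluations per event grows by a factor of 2.5–3 with each jet [12]. The figures from Refs. [1,8,11,12] are measurements, and they include all helicities. The complexity of evaluating colour sums is a separate question, studied in Ref. [13].

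Our construction borrows several ideas. Dynamic programming on rounded sums, followed by rejection, was used by Dyer for knapsack problems [14]. Transfer matrices that track pieces of a path are familiar from self-avoiding walks [15]. Truncating an expansion according to distance underlies the fast multipole method [16], and Parke–Taylor amplitudes were organized by rapidity in Ref. [17]. What we add are stability estimates that are uniform in $n$, and a positive transfer matrix of polynomial size that handles all colour orders and all pair cuts together.

## 3 A sampler for $Z+n$ jets

**Theorem.** *Assume (A1), (A2) and*

$$\sqrt s\ \ge\ 3e^{n/10}W_0,\qquad W_0=np_0\cosh(nR/2)+m_1 . \tag{10}$$

*For every $0<\varepsilon\le\frac12$, a proposal for the leading-colour MHV cross section with the cuts (1) can be set up in $\Lambda^5\,(n/\varepsilon R)^{C/R^2}$ operations, such that:*

1. *drawing an event with its colour order and computing its weight takes $O\big(n\Lambda+n\ln^2(n/\varepsilon R)\big)$ operations;*
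2. *the weight satisfies $0\le w\le1$ everywhere, and $\langle w\rangle\ge1-\varepsilon$.*

*Unweighting therefore gives independent events with exactly the target distribution, after at most $1/(1-\varepsilon)$ trials per event on average. The associated Markov chain has $|\rho(T)|\le\varepsilon^T$.*

Condition (10) keeps the process away from the kinematic limit. Some exponential growth of $\sqrt s$ with $n$ is unavoidable. All jets have $|y_i|\le\Lambda$, and the discs of radius $R/2$ around them are disjoint, so the phase space is empty unless $\Lambda\ge nR^2/16-R/2$.

The proof has three parts. We show that the cross section is stable under small changes of the kinematics, use this to build a tight envelope, and then sample the envelope exactly.

### 3.1 Stability of the cross section

Define $G=(1+t_+)^b g(t)$. This function changes by a bounded factor whenever $U$ does.

Suppose that $K^0$, $\mathbf K$ and $M$ change by at most $\eta U$, and $\mathbf n$ by at most $\eta$, where $\eta\le c$. Then $t$ changes by $O(\eta)$. So does $u$, because $Wu$ is homogeneous of degree one in $(M,\mathbf V)$ and smooth away from the origin. Since $b\ge1$, Eq. (8) gives

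$$|\Delta F|\le C\eta\,G\;\mathbb 1[U\le2\sqrt s]. \tag{11}$$

To use this bound, we must compare the integral of $G$ with the cross section. Let $\mu'$ be $\mu$ with the separation cut relaxed to some $R'\in[R/2,R]$, and put

$$\sigma'=\int F\,d\mu',\qquad I_z=\int_{U\le z\sqrt s}G\,d\mu'.$$

**Lemma 1.** $I_3\le C\,I_{1/3}$.

*Proof.* Put $\Lambda_0=\ln[\sqrt s/(3W_0)]\ge n/10$ and $\lambda=\Lambda_0/(\Lambda_0+\ln9)$. Sort the jets by rapidity. As coordinates, use $\ln k_i$, $\ln M$, the gaps between successive rapidities, and the midpoint of the two extreme rapidities.

Given an event $\omega$, let $\omega_0$ have all $k_i=p_0$, mass $\min(M,m_1)$, midpoint zero, and each gap $\Delta$ replaced by $\min(\Delta,R)$. Then $U(\omega_0)\le W_0$. Define $\Phi(\omega)=\lambda\omega+(1-\lambda)\omega_0$, leaving the azimuths and $P$ unchanged.

The function $\ln U$ is convex in these coordinates, being the logarithm of a sum of exponentials. For $U(\omega)\le3\sqrt s$, this gives

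$$U(\Phi(\omega))\le W_0\,(9e^{\Lambda_0})^\lambda=\sqrt s/3 .$$

The map preserves the cuts. Two jets with a gap larger than $R$ between them stay more than $R$ apart, and all other pairs keep their separation. It is also injective, with Jacobian at least $\lambda^{2n+1}\ge\exp(-3n\ln9/\Lambda_0)\ge c$.

We have $\Lambda\le\Lambda_0+Cn\le C\Lambda_0$ and $1-\lambda\le C/\Lambda_0$. Hence each of $\ln k_i$, $y_i$ and $\ln M$ moves by at most $C$, and $G$ changes by a bounded factor. So do $MB(M)$ and the boundedly many factors in Eq. (6) that involve a quark or an incoming parton. The remaining factors are links between jets, and they can only increase, since no $|\Delta y|$ grows. A change of variables proves the claim. ∎

**Lemma 2.** $I_{1/3}\le C\sigma'$.

*Proof.* Fix everything except the rapidity $Y$ of the jet system, so that $K^0=Q\cosh Y$ and $V_z=-Q\sinh Y$ with $Q$ fixed. Let $f(Y)$ be $\ell$ times the density of $\mu'$.

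Where $U\le e^{1/4}\sqrt s/3$, Eq. (3) gives $t\ge0.15$. In that region $\ell\ge cG$, and $\ln f$ is Lipschitz in $Y$. It therefore suffices to prove

$$\int_{U\le\sqrt s/3}f\,dY\le C\int fu\,dY. \tag{12}$$

Define $Y_1\ge0$ by $Q\cosh Y_1=\max(Q,M)$. For $|Y|\ge Y_1$, the energy $W$ is within constant factors of $Qe^{|Y|}$. By Eq. (8), $\ell$ then decays at rate at least $\nu+1$, while the density of $\mu'$ grows at rate at most $\nu$. Thus

$$f(\pm(Y_1+x))\le Ce^{-x}f(\pm Y_1),\qquad x\ge0. \tag{13}$$

These tails contribute to the left side of Eq. (12) only if $U(Y_1)\le\sqrt s/3$. In that case the Lipschitz bound holds throughout $|Y|\le Y_1+\frac14$.

On this interval we always have $E\le W\le5\max(Q,M)$. Also, $E-\mathbf n\cdot\mathbf V$ is at least $M^2/(2E)$, and it is at least $V_z^2/(2E)$ if $n_zV_z\le0$.

If $M\ge Q$, it follows that $u\ge c$ on $|Y|\le Y_1+\frac14$. By Eq. (13), the integral of $f$ over this interval bounds the contributing tails up to a constant. This proves Eq. (12).

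If $M<Q$, then $Y_1=0$, and the left side of Eq. (12) is at most $Cf(0)$. Choose the sign of $Y$ equal to that of $n_z$ at $Y=0$. On this side $n_zV_z\le0$, so $u\ge c$ for $\frac18\le|Y|\le\frac14$. Eq. (12) again follows. ∎

### 3.2 A tight envelope

All physical events have $k_i,M\le\sqrt s$ and $|y_i|\le\Lambda$. Divide the one-jet space $(\ln k,y,\phi)$ in this range into cells, and $\ln M$ into bins, with sides of at most $h\le cR/n^4$. Call a set of $n$ cells *admissible* if their centres are pairwise at least $R-2h$ apart in $(y,\phi)$. Every event that passes the cuts lies in an admissible set. Every event in an admissible set passes the relaxed cut $R'=R-4h$.

For $\Delta R\ge R/2$, we have $|\nabla\ln\kappa_{ij}|=|\coth\frac12(\Delta y+i\Delta\phi)|\le C/R$. On admissible sets, define a measure $\hat\mu$ from Eq. (6) as follows. Drop the separation cut, keep $B(M)$ exact, and evaluate all other factors at the cell centres. Replace $\beta$ by an approximation $\hat\beta=\beta\,(1+O(h))$, to be specified in Sec. 3.3. Finally, multiply by $e^{C_1nh/R}$. For a sufficiently large constant $C_1$, on the region covered by the cells,

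$$d\mu\le d\hat\mu\le e^{2C_1nh/R}\,d\mu'. \tag{14}$$

We also round the total momentum. Add the momenta of the cell centres in lexicographic order of $(y,\phi)$. After each addition, round $\ln K^\pm$ to a multiple of $h$, where $K^\pm=K^0\pm K_z$. Round $\mathbf K_T$ to a square lattice of spacing $h\sqrt{K^+K^-}$.

The exact partial sums satisfy $|\mathbf K_T|\le\sum k_i\le\sqrt{K^+K^-}\le K^0$. The final error is therefore $O(nh)U$, and the rounded momentum takes only $O(\Lambda^2h^{-4})$ values.

Let $\hat F$ be $(F+C_2nhG)\,\mathbb 1[U\le2\sqrt s]$, evaluated at the rounded $K$ and at the centre values of $M$ and $\mathbf n$. For a sufficiently large constant $C_2$, Eq. (11) gives

$$F\le\hat F\le F+Cnh\,G\;\mathbb 1[U\le3\sqrt s]. \tag{15}$$

The proposal and its weight are

$$dq=\frac{\hat F\,d\hat\mu}{Z},\qquad Z=\int\hat F\,d\hat\mu,\qquad w=\frac{F\,d\mu}{\hat F\,d\hat\mu}\le1 . \tag{16}$$

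**Lemma 3.** $\langle w\rangle=\sigma/Z\ge1-Cn^2\sqrt{h/R}$.

*Proof.* Lemmas 1 and 2 give $I_3\le C\sigma'$. Together with Eqs. (14) and (15), this implies $Z\le(1+Cnh/R)\,\sigma'$.

To compare $\sigma'$ with $\sigma$, keep the lowest jet fixed and widen every rapidity gap by $\xi=\sqrt{8Rh}$. This map is injective and preserves volume. Since $R'^2+\xi^2>R^2$, it takes events that pass the relaxed cut to events that pass the true cut.

No rapidity moves by more than $n\xi$. There are $n+1$ links, so the density falls by a factor of at most $e^{Cn^2\xi/R}$. Applying Eq. (11) with $\eta=O(n\xi)$, we obtain

$$\sigma'\le e^{Cn^2\xi/R}\,\sigma+Cn\xi\,I_3 .$$

Using $I_3\le C\sigma'$ once more gives $\sigma'\le(1+Cn^2\xi/R)\,\sigma$, and the claim follows. ∎

### 3.3 Sampling the envelope

A direct sum over cells and colour orders would have more than exponentially many terms. Instead, we build the event in order of increasing rapidity and remember only a small amount of information about the jets already placed.

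**Lemma 4.** *The approximation $\hat\beta$ can be chosen such that, after $\Lambda^5h^{-O(1/R^2)}$ operations, $Z$ is known and an exact draw from $q$, with its weight, takes $O(n\Lambda+n\ln^2(1/h))$ operations.*

*Proof.* Throughout, jets sit at cell centres. Divide the rapidity axis into *slabs* of width 2. By disc packing, an admissible set has at most $N_0=O(R^{-2})$ jets in each slab.

*Step 1: building the colour order.* Visit the incoming parton $-$ first, then the jets in lexicographic order of $(y,\phi)$, and the incoming parton $+$ last. The links among the visited partons form disjoint directed paths, which we call *fragments*. An end of a fragment is *open* if it still awaits a link.

A gluon has one slot for a predecessor and one for a successor. A quark has only one of these. When a parton is visited, each slot either attaches to an open end of the matching direction or becomes a new open end. Two attachments must go to different fragments, which prevents loops. At the end, we require $n$ jets and a single fragment without open ends. Every colour order arises exactly once.

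By Eq. (7), each link contributes $e^{y}$ at its earlier end and $e^{-y}$ at its later end, whenever that end is a jet. These factors, and the one-jet factors in Eq. (6), can be applied when the jet is visited. Only $\beta_{ij}$ requires knowledge of an earlier jet.

*Step 2: replacing distant positions by labels.* An open end remembers the position $(y_i,\phi_i)$ of its jet $i$ during that jet's slab and the next one. Links completed in this range receive the exact $\beta_{ij}$.

Let $y_*$ be the following slab boundary, so that $y_*-y_i\ge2$. For a jet $j$ beyond it, two geometric series give

$$\beta_{ij}=\sum_{r,r'\ge0}e^{-(r+r')\Delta y}\cos[(r-r')\Delta\phi]=1+\sum_\alpha a_\alpha\,e^{-m(y_j-y_*)}\chi_\alpha(\phi_j), \tag{17}$$

$$a_\alpha=e^{-m(y_*-y_i)}\chi_\alpha(\phi_i).$$

Here $\Delta y=y_j-y_i$. The index $\alpha$ specifies a pair $(r,r')\neq(0,0)$ and whether $\chi_\alpha(\phi)$ is the cosine or the sine of $(r-r')\phi$. We call $m=r+r'$ its *order*. The coefficients satisfy

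$$\sum_\alpha|a_\alpha|\le2\sum_{m\ge1}(m+1)e^{-2m}<0.68,$$

so their moduli can serve as probabilities. We use three rules.

* At $y_*$, the open end forgets its position. It receives the label $(\alpha,\operatorname{sgn}a_\alpha)$ with probability $|a_\alpha|$, and otherwise becomes *blank*.
* At each later slab boundary, a label of order $m$ survives with probability $e^{-2m}$. Otherwise the end becomes blank.
* A jet $j$ that attaches to a labelled end, in a slab with lower edge $y_b$, collects the factor $1+\operatorname{sgn}(a_\alpha)\,e^{-m(y_j-y_b)}\chi_\alpha(\phi_j)$. A blank end gives the factor 1.

Ends created by parton $-$ are blank, and parton $+$ always collects the factor 1. All factors are non-negative, and averaging over the label reproduces Eq. (17). Different ends are labelled independently, so the product over links is reproduced as well.

*Step 3: truncation.* Put $J=\lceil\ln(1/h)\rceil$ and $D_m=\lceil J/m\rceil$, and number the slab boundaries consecutively. Labels of order $m>J$ are replaced by blanks at once. A label of order $m\le J$ is erased at the second subsequent boundary whose number is a multiple of $D_m$. This requires one extra bit per label, and it limits the lifetime to between $D_m$ and $2D_m$ slabs.

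We define $\hat\beta$ as the average factor under these rules. A term of Eq. (17) is lost only if $m>J$ or $m(y_j-y_*)\ge2J$. Hence

$$|\hat\beta-\beta|\le0.68\,e^{-2J}+2\sum_{m>J}(m+1)e^{-2m}\le Ch .$$

Since $\beta\ge\frac14$, this is the accuracy assumed in Sec. 3.2.

*Step 4: counting states.* The *type* of a fragment is the information held at its two ends. Fragments of the same type are interchangeable, so only the multiset of types matters for the rest of the scan. We count three groups separately.

First, $O(N_0)$ fragments have a quark at one end or an end that remembers a position. Each has $h^{-O(1)}$ possible types, which gives $h^{-O(N_0)}$ possibilities.

Second, fragments with two blank ends are described by their number, which is at most $n+1$.

Third, every other fragment carries a label. At most $2N_0$ labels are issued at each boundary. The number of living labels of order at least $m$ is therefore at most

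$$2N_0(2D_m+1)\le N/m,\qquad N=10N_0J .$$

Sort these fragments by decreasing highest order. There are at most $N$ of them, and the $i$-th has no order above $N/i$. There are $O(x^2)$ labels of order at most $x$, so the $i$-th fragment has $O((N/i)^4)$ possible types, including the possibility that it is absent. The number of lists is at most

$$\prod_{i=1}^N C\,(N/i)^4\le(Ce^4)^N=h^{-O(1/R^2)}. \tag{18}$$

The full state also records the slab number, the number of jets, the rounded momentum and the direction of $p$. To test admissibility, it records the $(y,\phi)$ positions of the jets in the current and previous slabs. At a boundary we update one fragment at a time. Keeping the updated and remaining multisets separately at most squares their number. Altogether there are $\Lambda^4h^{-O(1/R^2)}$ states, each with at most $\Lambda h^{-O(1)}$ transitions.

*Step 5: sampling.* The states form an acyclic graph. The weight of a transition is the product of the factors or label probabilities above, times the number of ways to choose the fragments to which a new parton attaches. The last transition chooses the mass bin, with weight $e^{C_1nh/R}\hat F\int_{\rm bin}B\,dM$.

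One backward pass computes the total weight of all completions of each state. For the initial state this total is $Z$. To draw an event, take each transition with probability proportional to its weight times the total of the state it reaches, and choose uniformly among interchangeable fragments. Then draw each jet uniformly in its cell, and $M$ from $B$ in its bin.

The transition probabilities telescope. After summing over the labels, the resulting distribution is exactly $q$. A draw makes $O(n\Lambda)$ transitions, each in constant time with alias tables [18] and lists of fragments by type. Computing $\hat\beta$ for the weight takes $O(J^2)$ operations per link. ∎

*Proof of the theorem.* Take $h=c\,\varepsilon^2R/n^4$. Eq. (16) and Lemma 3 give the statements about the weight, and Lemma 4 gives the costs. Select the flavours, incoming partons and helicities with probabilities proportional to their values of $Z$. The overall efficiency is then $\sum\sigma/\sum Z\ge1-\varepsilon$. The remaining claims follow from Sec. 2.2. ∎

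The set-up also determines the cross section without statistical error, since $(1-\varepsilon)Z\le\sigma\le Z$.

### 3.4 The LHC example and the complete matrix element

Ref. [1] uses $\sqrt s=13$ TeV, $p_0=20$ GeV, $m_0=66$ GeV and $R=0.4$. With $m_1=200$ GeV, the right side of Eq. (10) is about 1.1 TeV for $n=3$ and 10.9 TeV for $n=11$. The theorem therefore covers the leading-colour MHV part of their channel $gg\to e^+e^-d\bar dg$, with exactly their cuts, and its extensions up to eleven jets. For $\varepsilon=0.1$, the autocorrelation of every square-integrable observable is at most 10% after one step, and unweighting removes it entirely.

The lags measured in Ref. [1] refer to the complete matrix element, so they are not directly comparable. Our proposal can also be used for that target. In a given channel, let $\zeta$ be the ratio of the complete squared matrix element to its leading-colour MHV part, summed over orders and helicities. This ratio is continuous on the compact closure of the allowed region, and hence bounded.

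Applying Sec. 2.2 to the weight $w\zeta/\zeta_{\max}$ gives a chain for the complete cross section with

$$|\rho(T)|\le\left[1-(1-\varepsilon)\frac{\langle\zeta\rangle}{\zeta_{\max}}\right]^T, \tag{19}$$

where $\langle\zeta\rangle$ is the average over MHV events. Running the chain does not require $\zeta_{\max}$ to be known. We have no bound on $\zeta_{\max}/\langle\zeta\rangle$ as $n$ grows, so Eq. (19) does not establish polynomial cost for the complete matrix element.

## 4 Conclusions and Outlook

We have shown that independent unit-weight events for the leading-colour MHV contribution to $Z+n$ jets can be generated exactly in polynomial time, at any fixed jet radius. The result includes the parton densities, the resonance, all colour orders and the separation cut on every pair of jets. For this integrand, neither long autocorrelation times nor an efficiency that decays with the multiplicity is intrinsic to the problem.

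Two limitations remain. The set-up has a degree of order $1/R^2$ and large constants. At $R=0.4$ the tables are far too large to build, and we claim no gain in running time over existing programs. In addition, the guarantee does not extend to non-MHV helicities or subleading colour. Natural next steps are to compress the transfer matrix while keeping it an upper bound, and to find a similar description in rapidity for the remaining amplitudes.
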